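\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\vspace{4ex}\noindent{\large\bf #1}\par\nopagebreak\vspace{2ex}\noindent\ignorespaces}
\newcommand{\item@}{}
\newcommand{\st}[1]{\par\vspace{2ex}\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Fuchsian systems with three singular points\\[1ex]
and the sharp Chebyshev property}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{3mm}
\noindent
{\bf Abstract.}
We count the zeros of functions $P_1I_1+\dots+P_mI_m$ of prescribed growth at
infinity, where the $P_j$ are real polynomials and $(I_1,\dots,I_m)^\top$ solves
a Fuchsian system with three singular points. For a two-parameter class of
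systems of order two, Gavrilov and Iliev proved the Chebyshev property in a cut
plane with an accuracy which grows with the exponents. We show that the true
accuracy is always one. More generally, we find the exact maximal number of
zeros for all irreducible real systems of order two with real exponents.

We then prove the Chebyshev property in the cut plane for hypergeometric systems
of any order, under linear inequalities between the exponents, and obtain a
necessary and sufficient condition on the real interval. As an application, we
find the exact number of zeros of the Abelian integrals associated with Li\'enard
perturbations, of any degree, of the Hamiltonians $y^2-x^p(1-x)^q$.

\vspace{3mm}
\noindent
2020 MSC numbers: 34C07, 34C08, 34M03, 33C60

\head{1. Introduction}
Counting the limit cycles born from a period annulus often comes down to counting
the zeros of a combination
\begin{equation}\label{comb}
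I=P_1I_1+\dots+P_mI_m
\end{equation}
with real polynomial coefficients, where ${\bf I}=(I_1,\dots,I_m)^\top$ solves a
Fuchsian system. Zeros are always counted with multiplicity.

\st{Definition 1} ([5]). {\it A real vector space $V$ of functions is Chebyshev
with accuracy $k$ in a set if no nonzero element of $V$ has more than
$\dim V-1+k$ zeros there. For $k=0$ it is simply called Chebyshev.}

\vspace{2ex}
Gavrilov and Iliev [5] studied systems ${\bf I}(h)={\bf A}(h){\bf I}'(h)$ of order
two under the following hypotheses: ${\bf A}'$ is constant, with distinct real
eigenvalues; $\det{\bf A}$ has real roots $h_0<h_1$;
${\rm trace}\,{\bf A}=(\det{\bf A})'$; and ${\bf I}$ is analytic at $h_0$. The
eigenvalues of ${\bf A}'$ are then $1/\lambda$ and $1/(2-\lambda)$. Let $V_s$ be
the space of those functions \eqref{comb} which are $O(|h|^s)$ at infinity.
Theorem 1 of [5] states that, for $\lambda\notin\Z$, the space $V_s$ is Chebyshev
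in $\C\setminus[h_1,\infty)$ with accuracy $1+[\lambda^*]$, where
$\lambda^*=\max(|\lambda-1|,1-|\lambda-1|)$.

Our aim is to replace this estimate by the exact one, to remove the trace
condition, and to pass to an arbitrary order $m\ge2$. We use the variable
$t=(h_1-h)/(h_1-h_0)$, in which $h_0$ becomes $1$ and the cut plane becomes
$\D=\C\setminus(-\infty,0]$. Consider a system
\begin{equation}\label{sys}
{\bf I}'(t)=\Big(\frac{{\bf A}_0}{t}+\frac{{\bf A}_1}{t-1}\Big){\bf I}(t)
\end{equation}
with constant real $m\times m$ matrices, subject to the following assumptions.

\vspace{2ex}\noindent
(A1) {\it ${\bf A}_1$ has rank one, and $\beta={\rm trace}\,{\bf A}_1$ is not a
negative integer.}

\vspace{1ex}\noindent
(A2) {\it The eigenvalues $\alpha_1\le\dots\le\alpha_m$ of ${\bf A}_0$ and
$\mu_1,\dots,\mu_m$ of ${\bf A}_0+{\bf A}_1$ are real, and no difference
$\alpha_i-\mu_j$ is an integer.}

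\vspace{1ex}\noindent
(A3) {\it ${\bf I}=(1-t)^\beta{\bf J}(t)$, where ${\bf J}$ is analytic at $t=1$ and
${\bf J}(1)$ is a nonzero real vector in the image of ${\bf A}_1$.}

\vspace{2ex}
For $m=2$ this is the general case. Multiplication by a power of $1-t$ brings to
this form any real Fuchsian system with singular points $0,1,\infty$, real
exponents and irreducible monodromy, together with any nonzero real solution which
is a power of $1-t$ times a function analytic at $1$. (An integer $\alpha_i-\mu_j$
would make the monodromy reducible [1].) Non-real exponents at $0$ or $\infty$
would produce infinitely many zeros.

By the {\it zeros} of a function \eqref{comb} we mean the zeros of
$(1-t)^{-\beta}I$, which is holomorphic in $\D$. Thus the forced zero at $t=1$ is
not counted. We shall see in Proposition 1 that the space $\mathcal M$ of all
functions \eqref{comb} has a basis $G_1,G_2,\dots$ with strictly increasing orders
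of growth at infinity. Put
$$U_N={\rm span}\,(G_1,\dots,G_N).$$
Every nonzero space $V_s=\{I\in\mathcal M: I=O(|t|^s)\}$ therefore equals $U_N$
with $N=\dim V_s$, and we state our results for $U_N$.

\st{Definition 2.} {\it Let $(\lambda_j)_{j\in\Z}$ be the numbers $\mu_i+l$,
$l\in\Z$, listed with multiplicity in nondecreasing order and indexed so that
$\lambda_1+\dots+\lambda_m=\mu_1+\dots+\mu_m$. Let
$\gamma_1\le\gamma_2\le\dots$ be the numbers $\alpha_i+l$, $l=0,1,2,\dots$, listed
with multiplicity.}

\vspace{2ex}\noindent
A shift of the index by one changes $\lambda_1+\dots+\lambda_m$ by one, so this
indexing exists and is unique. We have
\begin{equation}\label{par}
\lambda_{j+m}=\lambda_j+1,\qquad \beta=\sum_{j=1}^m(\lambda_j-\alpha_j).
\end{equation}
In order two the problem has a complete answer.

\st{Theorem 1.} {\it Let $m=2$ and assume {\rm (A1)--(A3)}. Let $n_i$ be the number
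of indices $j\ge2$ with $\lambda_j<\alpha_i$, and put
$$\kappa=\begin{cases}(n_1+n_2)/2,& n_1+n_2\text{ even},\\
(n_2-n_1-1)/2,& n_1+n_2\text{ odd}.\end{cases}$$
For every $N\ge1$, the maximal number of zeros in $\D$ of a nonzero function from
$U_N$ is exactly $N-1+\kappa$.}

\st{Corollary 1.} {\it Under the hypotheses of {\rm [5]}, with any
$\lambda\notin\Z$, one has $\kappa=0$. Hence, if the forced zero at $h_0$ is counted
as in {\rm [5]}, every nonzero $V_s$ is Chebyshev with accuracy one in
$\C\setminus[h_1,\infty)$, and this is optimal. In particular, $V_s$ is Chebyshev in
$(-\infty,h_0)\cup(h_0,h_1)$.}

\vspace{2ex}
For systems of arbitrary order we introduce the conditions
\begin{align*}
({\rm C}_0)&\qquad \alpha_j<\lambda_{j+1},&& j=1,\dots,m,\\
({\rm C}_r)&\qquad \lambda_{j+r}<\alpha_j<\lambda_{j+r+1},&& j=1,\dots,m
\qquad(r=1,2,\dots).
\end{align*}
By summation, $({\rm C}_0)$ implies $\beta>-1$, and $({\rm C}_r)$ with $r\ge1$
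implies $-r-1<\beta<-r$.

\st{Theorem 2.} {\it Let $m\ge2$ and assume {\rm (A1)--(A3)}.

{\rm (i)} If $({\rm C}_r)$ holds for some $r\ge0$, then all the spaces $U_N$ are
Chebyshev in $\D$.

{\rm (ii)} The converse of {\rm (i)} is true if $m=2$, if
$\alpha_m\le\alpha_1+1$, or if $\beta<-1$.

{\rm (iii)} In every case, all the $U_N$ are Chebyshev in $\D$ with accuracy
$(m-1)K$, where $K\ge0$ is the least integer such that $\alpha_j<\lambda_{j+K+1}$
for $j=1,\dots,m$.}

\vspace{2ex}\noindent
We do not decide the converse in the cases not listed in (ii), and the accuracy in
(iii) is not claimed to be optimal. On the interval between the finite singular
points, the classification is complete in every order.

\st{Theorem 3.} {\it Assume {\rm (A1)--(A3)}. All the spaces $U_N$ are Chebyshev in
$(0,1]$ if and only if either $\gamma_j<\lambda_{j+1}$ for all $j\ge1$, or
$({\rm C}_r)$ holds for some $r\ge1$.}

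\vspace{2ex}
For an application, take positive integers $p,q$ with $p+q\ge3$ and the Li\'enard
system
\begin{equation}\label{lien}
\dot x=H_y,\qquad \dot y=-H_x+\varepsilon g(x)y,\qquad H=y^2-x^p(1-x)^q,
\end{equation}
where $g$ is a real polynomial. For $\varepsilon=0$ there is a center at
$(p/(p+q),0)$, on the level $h_0=-p^pq^q/(p+q)^{p+q}$. It is surrounded by ovals
$\delta(h)\subset\{H=h\}$, $h\in\Sigma=(h_0,0)$, which lie on curves of genus
$[(p+q-1)/2]$. Let $\mathcal V_n$ be the space of integrals
$$I(h)=\oint_{\delta(h)}g(x)y\,dx,\qquad \deg g\le n.$$

\st{Theorem 4.} {\it Let $d'=(p+q)/\gcd(p,q)$. For every $n\ge0$, the space
$\mathcal V_n$ has dimension $n+1-[\frac{n+1}{d'}]$ and is Chebyshev in
$\C\setminus([0,\infty)\cup\{h_0\})$. The maximal number of zeros in $\Sigma$ of a
nonzero integral is exactly $n-[\frac{n+1}{d'}]$.}

\vspace{2ex}\noindent
Consequently $n-[\frac{n+1}{d'}]$ is the exact maximal number of limit cycles of
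\eqref{lien} bifurcating from the ovals $\delta(h)$ when $I\not\equiv0$.

\vspace{1ex}
The elliptic case $(p,q)=(2,1)$ of Theorem 4 is Petrov's theorem [12], and
$(p,q)=(2,2)$ is covered by [5]. In higher genus, particular small degrees have been
treated, such as $(p,q,n)=(4,1,3)$ in [14]; see also the criterion in [6]. A
general bound linear in $n$, with very large constants, is given in [2].

The case $N=1$ of Theorem 1 is Runckel's theorem [13], which we use. Division by one
solution, followed by a count along the cut, is Petrov's method and is also the
method of [5]. The gain in Corollary 1 comes from dividing by the function of
slowest growth in $\mathcal M$. The iteration of this step is the standard argument
for Nikishin systems [10], [4]. For $m=2$, a Nikishin property of Gauss
hypergeometric weights was proved by Lima and Loureiro [9], and the boundary values
of the relevant ratios were computed by Dyachenko and Karp [3]. For arbitrary $m$,
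Wolfs [15] studied weights whose Mellin transforms are the gamma quotients used
below, and gave sufficient conditions for their Chebyshev property on a real
interval; this is the closest predecessor of Theorem 3. The main new step here is
Proposition 4, which provides the Nikishin structure in every order.

\head{2. The Chebyshev property}
We begin by expressing $\mathcal M$ through a standard function. Put
$\theta=t\,d/dt$. For $a,b\in\R^m$ and $0<t<1$, let $G(a;b)=G(a;b;t)$ be the sum of
the residues of $t^{-\zeta}\phi(\zeta)$, where
$$\phi(\zeta)=\prod_{i=1}^m\frac{\Gamma(\zeta+a_i)}{\Gamma(\zeta+b_i+1)}.$$
This is Meijer's function $G^{m,0}_{m,m}$. Write ${\bf e}_i$ for the unit vectors and
${\bf 1}=(1,\dots,1)$. The definition gives
\begin{equation}\label{cont}
\begin{gathered}
(a_i-\theta)G(a;b)=G(a+{\bf e}_i;b),\qquad (b_i-\theta)G(a;b)=G(a;b-{\bf e}_i),\\
tG(a;b)=G(a+{\bf 1};b+{\bf 1}),
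\end{gathered}
\end{equation}
and hence the hypergeometric equation
\begin{equation}\label{ode}
\prod_i(a_i-\theta)\,G=t\prod_i(b_i-\theta)\,G.
\end{equation}
We need the following classical facts, see [11] and [8]. Put
$\nu=\sum(b_i-a_i)+m-1$.

\vspace{1ex}\noindent
(G1) $G=(1-t)^\nu\psi(t)$, where $\psi$ is holomorphic in $\D$, analytic in $(a,b)$,
and $\psi(1)=1/\Gamma(\nu+1)$. If $\nu>-1$, then
$\int_0^1Gt^{\zeta-1}dt=\phi(\zeta)$ for large $\zeta$.

\vspace{1ex}\noindent
(G2) If the $a_i$ are distinct modulo $1$, then
$$G=\sum_{i=1}^m\frac{\prod_{l\ne i}\Gamma(a_l-a_i)}{\prod_l\Gamma(b_l+1-a_i)}\,
t^{a_i}F_i(t),$$
where the $F_i$ are hypergeometric series in $|t|<1$ with $F_i(0)=1$. In general, if
$a_*=\min a_i$ occurs $\ell+1$ times, then $G=(c+o(1))t^{a_*}(-\log t)^\ell$ as
$t\to0$, where $c$ is a positive multiple of $1/\prod_l\Gamma(b_l+1-a_*)$.

\vspace{1ex}\noindent
(G3) $(t-1)^\nu\psi(t)=G(-b;-a;1/t)$ for $t>1$.

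\vspace{1ex}\noindent
Here (G2) is a computation of residues. In (G3), both sides are the solution of
\eqref{ode} with exponent $\nu$ at $1$ and the same leading coefficient; this proves
the identity for $\nu\notin\Z$, and continuity gives the rest.

Now define
$$G_N=G(\alpha;\lambda_{N-m+1},\dots,\lambda_N).$$
For this function $\nu=\beta+N-1$. So, in our convention, $G_N$ has a zero of order
exactly $N-1$ at $t=1$ when $N\ge1$, and $G_1,G_2,\dots$ are linearly independent.
By \eqref{cont}, $tG_N=\prod(\alpha_i-\theta)G_{N+m}$ and
\begin{equation}\label{UN}
G_{N-1}=(\lambda_N-\theta)G_N,\qquad U_N=\{R(\theta)G_N:\deg R<N\},\qquad
tU_N\subset U_{N+m},
\end{equation}
where $R$ denotes a real polynomial.

\st{Proposition 1.} {\it Under {\rm (A1)--(A3)}, the functions $G_1,G_2,\dots$ form a
basis of $\mathcal M$. As $t\to\infty$,
$|G_N|\sim c_N|t|^{\lambda_N}(\log|t|)^{\ell_N}$, where $c_N>0$ and $\ell_N$ is the
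number of indices $j<N$ with $\lambda_j=\lambda_N$. In particular, the orders of
growth increase strictly.}

\st{Proof.} The asymptotic formula follows from (G3), (G2) and (A2). Write
${\bf A}_1=vw^\top$, let $G=G(\alpha;\mu)$, and put
$$Y={\rm adj}({\bf A}_0-\theta)\,v\,G,\qquad F=\prod(\alpha_i-\theta)G.$$
Then $({\bf A}_0-\theta)Y=vF$. Since
$w^\top{\rm adj}({\bf A}_0-x)v=\det({\bf A}_0+{\bf A}_1-x)-\det({\bf A}_0-x)$,
equation \eqref{ode} gives $w^\top Y=(1/t-1)F$. Hence $Y$ solves \eqref{sys}. By (G1)
it has the form (A3), with ${\bf J}(1)=v/\Gamma(\beta+1)$. Such a solution is
determined by ${\bf J}(1)$, because $\beta+k-{\bf A}_1$ is invertible for
$k=1,2,\dots$. So we may take ${\bf I}=Y$.

The $m$ components of ${\rm adj}({\bf A}_0-x)v$ are linearly independent polynomials.
Otherwise the vectors ${\bf A}_0^kv$ would span a proper subspace, invariant under
${\bf A}_0$ and ${\bf A}_0+{\bf A}_1$. These two matrices would induce the same map on
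the quotient and so have a common eigenvalue, contrary to (A2).

For $b\in\mu+\Z^m$ put $L(b)=\{R(\theta)G(\alpha;b):\deg R\le\nu-\beta\}$. We have
shown that $I_1,\dots,I_m$ span $L(\mu)$. Let $b=\mu+k{\bf 1}$, $k\ge0$, and
$G^*=G(\alpha;b+{\bf 1})$. By \eqref{cont}, $L(b)+tL(b)$ consists of the functions
$$\Big(R_1(\theta)\prod(b_i+1-\theta)+R_2(\theta)\prod(\alpha_i-\theta)\Big)G^*,
\qquad\deg R_1,\deg R_2<m(k+1).$$
The two products are coprime of degree $m$, so the bracket runs over all polynomials
of degree less than $m(k+2)$. Thus $L(b)+tL(b)=L(b+{\bf 1})$, and
$\mathcal M=\bigcup_kL(\mu+k{\bf 1})$. Finally, $L(b)\subset L(b+{\bf e}_i)$, and
$U_N=L(b^{N})$ for vectors $b^{N}\in\mu+\Z^m$ all of whose entries tend to
$+\infty$. Hence $\mathcal M=\bigcup U_N$. $\Box$

\vspace{2ex}
In Propositions 2--6 we forget the matrices. The {\it parameters} are any reals
$\alpha_1\le\dots\le\alpha_m$ and $\lambda_1\le\dots\le\lambda_m\le\lambda_1+1$. The
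remaining $\lambda_j$ and $\beta$ are defined by \eqref{par}, and we assume only that
$\beta$ is not a negative integer. The functions $G_N$, the spaces $U_N$ and
relations \eqref{UN} keep their meaning.

Define $\eta=(\eta_1,\dots,\eta_m)^\top$ by
$$\prod_{i=1}^m(\alpha_i-x)=\prod_{l=1}^m(\lambda_l-x)
+\sum_{k=1}^m\eta_k\prod_{l=k+1}^m(\lambda_l-x);$$
in particular $\eta_1=-\beta$. Equation \eqref{ode} for $G_m$ reads
$(t-1)G_0=\sum\eta_kG_k$. Therefore ${\bf G}=(G_1,\dots,G_m)^\top$ satisfies
\begin{equation}\label{nf}
\theta{\bf G}=\Big({\bf B}+\frac{{\bf e}_1\eta^\top}{1-t}\Big){\bf G},
\end{equation}
where ${\bf B}$ is bidiagonal, with $\lambda_1,\dots,\lambda_m$ on the diagonal and
$-1$ just below it. This is our normal form. The definition of $\eta$ says that
$\det({\bf B}+{\bf e}_1\eta^\top-x)=\prod(\alpha_i-x)$.

Let $f=\sum_{j=1}^mP_j(t)G_j$, with real polynomials $P_j$. We write
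$f\langle u\rangle$ for the continuation of $f(e^u)$ from $u<0$ to the half-plane
$\re u<0$. For a given $k$, put
$$u_l=u+(2l-k-1)\pi\ii,\qquad t_k=e^{u_l}=(-1)^{k-1}e^u.$$
For $1\le k\le m+1$ and $\re u<0$, define
\begin{equation}\label{wk}
w_k[f](u)=\ii^{-k(k-1)/2}(1-t_k)^{-\beta}
\begin{vmatrix}
G_1\langle u_1\rangle&\cdots&G_1\langle u_k\rangle\\
\vdots&&\vdots\\
G_{k-1}\langle u_1\rangle&\cdots&G_{k-1}\langle u_k\rangle\\
f\langle u_1\rangle&\cdots&f\langle u_k\rangle
\end{vmatrix},
\end{equation}
with the principal value of the power. Set $w_k=w_k[G_k]$ for $1\le k\le m$, and
$w_0=(1+e^u)^{-\beta}$. Each $P_j$ takes the same value in all the columns, so
\begin{equation}\label{lin}
w_k[f]=\sum_{j=k}^mP_j(t_k)\,w_k[G_j].
\end{equation}
Liouville's formula for \eqref{nf} gives
\begin{equation}\label{wm}
w_m={\rm const}\cdot e^{(\alpha_1+\dots+\alpha_m)u}.
\end{equation}

\st{Proposition 2.} {\it For $1\le k\le m$, the function $w_k[f]$ extends
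holomorphically to the strip $|\im u|<2\pi$. It is real on the real axis and jointly
continuous in $u$ and the parameters. For $|\im u|<\pi$,}
\begin{equation}\label{jac}
w_k(u-\pi\ii)\,w_k[f](u+\pi\ii)-w_k(u+\pi\ii)\,w_k[f](u-\pi\ii)
=\ii\,w_{k-1}(u)\,w_{k+1}[f](u).
\end{equation}

\st{Proof.} By \eqref{lin} it suffices to extend the $w_k[G_j]$. Up to a constant,
these are coordinates of
$$Z_k(u)=(1-t_k)^{-\beta}\,{\bf G}\langle u_1\rangle\wedge\dots\wedge
{\bf G}\langle u_k\rangle.$$
This multivector solves a linear system whose only singular points are those where
$t_k=1$. In the strip these are $u=0$ for odd $k$, and $u=\pm\pi\ii$ for even $k$.

At each such point one of the $u_l$ vanishes. When the point is approached from
$\re u<0$, the corresponding factor $(1-t_k)^{-\beta}{\bf G}\langle u_l\rangle$
equals ${\bf g}(t_k)$, where ${\bf g}$ is holomorphic at $1$ and
${\bf g}(1)={\bf e}_1/\Gamma(\beta+1)$. Write any other factor as
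$y_1{\bf g}+y_2{\bf e}_2+\dots+y_m{\bf e}_m$. Since ${\bf g}$ is proportional to a
solution of \eqref{nf}, the functions $y_2,\dots,y_m$ satisfy a closed linear system.
That system has no pole at $1$, because the residue of \eqref{nf} takes its values in
the line spanned by ${\bf g}(1)$. So $y_2,\dots,y_m$ are holomorphic there, while $y_1$
drops out of the exterior product. Thus $Z_k$ is holomorphic at each singular point,
and it extends to the whole strip. Continuity in the parameters follows from the
differential system away from these points, and from Cauchy's formula near them.

For $u<0$, complex conjugation reverses the order of the columns in \eqref{wk}, which
proves reality. For $\re u<0$, \eqref{jac} is the Desnanot--Jacobi identity for the
determinant in $w_{k+1}[f]$, applied to its last two rows and its first and last
columns. It persists by analytic continuation. $\Box$

\vspace{2ex}
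Let $\Pi$ be the open set of parameters such that
$$\alpha_1<\dots<\alpha_m,\qquad\lambda_1<\dots<\lambda_m<\lambda_1+1,$$
and either $({\rm C}_0)$ holds or $\alpha_i\ne\lambda_j$ for all $i$ and all $j\in\Z$.
For $r\ge0$, the subset $\Pi_r\subset\Pi$ on which $({\rm C}_r)$ holds is given by
strict linear inequalities. It is therefore open and convex.

\st{Proposition 3.} {\it Let the parameters lie in $\Pi$, and let $1\le k\le j\le m$.
The limits
$$\lim_{\re u\to-\infty}e^{-(\alpha_1+\dots+\alpha_k)u}w_k[G_j],\qquad
\lim_{\re u\to+\infty}e^{-(\lambda_1+\dots+\lambda_{k-1}+\lambda_j-\beta)u}w_k[G_j]$$
exist, uniformly for $|\im u|\le\pi$ and locally uniformly in $\Pi$. For $j=k$ both
are nonzero.}

\st{Proof.} We shall use the Vandermonde formula
\begin{equation}\label{van}
\det(e^{x_iu_l})_{i,l=1}^k=e^{(x_1+\dots+x_k)u}\prod_{i<l}2\ii\sin\pi(x_l-x_i).
\end{equation}
As $\re u\to-\infty$ we have $Z_k'=({\bf C}+O(e^u))Z_k$, where the eigenvalues of the
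constant matrix ${\bf C}$ are the sums of $k$ different $\alpha_i$. The least of
them, $\sigma=\alpha_1+\dots+\alpha_k$, is simple. Hence $e^{({\bf C}-\sigma)u}$
converges. Variation of constants and Gronwall's inequality then show that
$e^{-\sigma u}Z_k$ converges, with the stated uniformity. In particular, the limit is
continuous on $\Pi$.

To compute it for $j=k$, suppose first that the $\alpha_i$ are distinct modulo $1$. By
\eqref{UN}, replacing the rows $G_1,\dots,G_k$ by
$G_k,\theta G_k,\dots,\theta^{k-1}G_k$ changes at most the sign of the determinant.
Insert the series $G_k\langle u\rangle=\sum c_xe^{xu}$ from (G2). By the Cauchy--Binet
formula and \eqref{van}, the determinant is
$$\pm\sum_{x_1<\dots<x_k}\ \prod_i c_{x_i}e^{x_iu}
\prod_{i<l}2\ii(x_l-x_i)\sin\pi(x_l-x_i).$$
Terms with two exponents congruent modulo $1$ vanish, so the leading term has
$x_i=\alpha_i$. Since $x\Gamma(x)\Gamma(-x)\sin\pi x=-\pi$, the limit equals
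$$\pm(2\pi)^{k(k-1)/2}\prod_{i=1}^k
\frac{\prod_{l=k+1}^{m}\Gamma(\alpha_l-\alpha_i)}
{\prod_{l=k+1}^{k+m}\Gamma(\lambda_l-\alpha_i)}.$$
By continuity this holds throughout $\Pi$. The value is nonzero: the arguments in the
denominator are either non-integers or, under $({\rm C}_0)$, at least
$\lambda_{k+1}-\alpha_k>0$.

For the other end, put $\tilde G_j\langle u\rangle=(e^u-1)^\beta w_1[G_j](u)$ for
$u>0$. By (G3) and (G2), this function extends to $\re u>0$, and
\begin{equation}\label{right}
e^{-\lambda_ju}\tilde G_j\langle u\rangle\longrightarrow
\pm\frac{\prod_{l=j-m+1}^{j-1}\Gamma(\lambda_j-\lambda_l)}
{\prod_{i=1}^m\Gamma(\lambda_j+1-\alpha_i)}\qquad(\re u\to+\infty),
\end{equation}
uniformly in horizontal strips and locally uniformly in $\Pi$. This value is also
nonzero; under $({\rm C}_0)$ we use
$\lambda_j+1-\alpha_i\ge\lambda_{m+1}-\alpha_m>0$.

Define $\tilde w_k[G_j]$ for $\re u>0$ by \eqref{wk}, with $\tilde G$ in place of $G$
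and $e^{-\beta u}(1-1/t_k)^{-\beta}$ in place of $(1-t_k)^{-\beta}$. These functions
also satisfy \eqref{jac}, with $\tilde w_0=w_0$ and $\tilde w_1[G_j]=w_1[G_j]$. By the
first part of the proof no $w_{k-1}$ vanishes identically, so \eqref{jac} and
induction give $\tilde w_k[G_j]=w_k[G_j]$ for all $k$. The assertion now follows from
\eqref{right} and \eqref{van}, since $0<\lambda_l-\lambda_i<1$ for $1\le i<l\le m$.
$\Box$

\st{Proposition 4.} {\it If the parameters lie in $\Pi_r$, $r\ge0$, then
$w_1,\dots,w_m$ have no zeros in the closed strip $|\im u|\le\pi$.}

\st{Proof.} Let $E\subset\Pi_r$ be the set where the assertion holds. As $\Pi_r$ is
connected, it suffices to show that $E$ is open, closed in $\Pi_r$, and nonempty.

By Proposition 3, for parameters near a given point all the zeros in the closed strip
lie in a fixed compact set. Hence $E$ is open, by continuity.

Take a limit point of $E$ in $\Pi_r$. There $w_k\not\equiv0$, so by Hurwitz's theorem
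no $w_k$ vanishes in the open strip. In particular, $w_0,\dots,w_m$ have no real
zeros. For $1\le k<m$, take $f=G_{k+1}$ and a real $u$ in \eqref{jac}. The right side
is nonzero, and the numbers $w_k(u\pm\pi\ii)$ are conjugate. Hence neither of them
vanishes. For $k=m$ use \eqref{wm}. Thus $E$ is closed.

Finally, $\Pi_r$ contains the point
$$\alpha_j=\frac{j-1}{m},\qquad\lambda_j=\frac{j-1+\beta}{m},\qquad\beta=-r-\frac12.$$
For parameters of this form, $G_j=m^\nu(1-t^{1/m})^\nu/\Gamma(\nu+1)$ with
$\nu=\beta+j-1$. For $\beta>-1$ this follows from (G1) and Gauss's multiplication
formula, and for other $\beta$ by analyticity. Put $z_l=e^{u_l/m}$, $l=1,\dots,m$, so
that $\prod_{l=1}^m(1-z_l)=1-t_k$. The determinant in \eqref{wk} is a nonzero
constant times $\prod_{l\le k}(1-z_l)^\beta$ times the Vandermonde determinant of
$z_1,\dots,z_k$. Therefore
$$w_k=c\,e^{k(k-1)u/(2m)}\prod_{l=k+1}^m(1-z_l)^{-\beta},\qquad c\ne0.$$
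For $k<l\le m$ and $|\im u|\le\pi$ we have $k\pi\le\im u_l\le(2m-k)\pi$, whence
$z_l\ne1$. So this point lies in $E$. $\Box$

\vspace{2ex}
The next statement is a form of the usual count along the cut.

\st{Proposition 5.} {\it Let $\rho(z)$ be holomorphic in $\D$, real for $z>0$,
continuous up to both banks of $(-\infty,0)$, and bounded near $0$. Suppose that
$\rho=O(|z|^{d+1-\epsilon})$ at infinity, with an integer $d\ge0$ and $\epsilon>0$.
If $\im\rho(x+\ii0)$ has at most $n$ zeros in $(-\infty,0)$, then $\rho$ has at most
$d+n+1$ zeros in $\D$.}

\st{Proof.} Otherwise there is a real polynomial $Q$ of degree at least $d+n+2$, with
all its roots in $\D$, such that $\rho/Q$ is holomorphic in $\D$. Let $T$ be the monic
polynomial with simple roots at the sign changes of $\im\rho(x+\ii0)$. Then
$T\rho/Q=O(|z|^{-1-\epsilon})$, and Cauchy's theorem in $\D$ gives
$$\int_{-\infty}^0\frac{T(x)}{Q(x)}\,\im\rho(x+\ii0)\,dx=0.$$
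But the integrand has constant sign and only finitely many zeros. $\Box$

\st{Proposition 6.} {\it If the parameters satisfy $({\rm C}_r)$ for some $r\ge0$,
then every $U_N$ is Chebyshev in $\D$.}

\st{Proof.} Suppose first that the parameters lie in $\Pi_r$. Put $d_j=[(N-j)/m]$, so
that $d_1\ge\dots\ge d_m\ge-1$ and $\sum(d_j+1)=N$. Let
\begin{equation}\label{form}
f=\sum_{j=1}^mP_jG_j,\qquad\deg P_j\le d_j,
\end{equation}
where not all the $P_j$ vanish, and let $k_0$ be the last index with $P_{k_0}\ne0$.
Put $\rho_k(z)=w_k[f](\log z)/w_k(\log z)$. By \eqref{lin} and Propositions 2--4, the
function $\rho_k$, $k\le k_0$, is holomorphic in $\D$, real for $z>0$, continuous up
to the banks, bounded near $0$, and $O(|z|^{d_k+\lambda_m-\lambda_k})$ at infinity.
Here $\lambda_m-\lambda_k<1$. For $k<k_0$ and real $u$, \eqref{jac} becomes
\begin{equation}\label{jump}
\im\rho_k(-e^u+\ii0)=\frac{w_{k-1}(u)\,w_{k+1}(u)}{2\,|w_k(u+\pi\ii)|^2}\,
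\rho_{k+1}(e^u).
\end{equation}
Now $\rho_{k_0}(z)=P_{k_0}(\pm z)$ has at most $d_{k_0}$ zeros. By \eqref{jump} and
Proposition 5, the number of zeros of $\rho_k$ exceeds that of $\rho_{k+1}$ by at most
$d_k+1$. Hence $\rho_1=f/G_1$ has at most $N-1$ zeros, and so has $f$.

In particular $f\not\equiv0$, so the functions \eqref{form} make up a space of
dimension $N$. It is contained in $U_N$ by \eqref{UN}, and thus equals $U_N$.

Any parameters satisfying $({\rm C}_r)$ are a limit of points of $\Pi_r$. A nontrivial
combination $(1-t)^{-\beta}\sum_{j\le N}c_jG_j$ depends continuously on the parameters
and never vanishes identically. So Hurwitz's theorem extends the bound to the limit.
$\Box$

\st{Proof of Theorem 1.} Comparing exponents in \eqref{ode}, we find
$$G_1=\frac{t^{\alpha_1}(1-t)^\beta}{\Gamma(c)}\,{}_2F_1(a,b;c;1-t),\qquad
a=\lambda_2-\alpha_2,\quad b=\lambda_3-\alpha_2,\quad c=\beta+1.$$
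Here $c-a=\lambda_3-\alpha_1$ and $c-b=\lambda_2-\alpha_1$. Thus $a\le b$, $c\ge a+b$,
and none of $a,b,c,c-a,c-b$ is a nonpositive integer. Under these conditions Runckel's
theorem ([13], see also [3, Section 2]) states that the number of zeros of
${}_2F_1(a,b;c;z)$ in $\C\setminus[1,\infty)$ is
$$\begin{cases}0,&a>0,\\
[-a]+\frac12(1+S),&a<0<c-a,\\
[-a]+\frac12(1+S)+S\,[a-c+1],&a<0,\ c-a<0,\end{cases}$$
where $S$ is the sign of $\Gamma(a)\Gamma(b)\Gamma(c-a)\Gamma(c-b)$.

In our notation $S=(-1)^{n_1+n_2}$. If $a>0$, then $n_1=n_2=0=\kappa$. If $a<0$, then
$[-a]=[\frac{n_2+1}2]-1$. Moreover, $[\frac{n_1}2]$ equals $0$ in the second case and
$[a-c+1]$ in the third. In both cases the number of zeros is therefore
$$\Big[\frac{n_2+1}2\Big]-1+\frac{1+S}2+S\Big[\frac{n_1}2\Big]=\kappa.$$
So $G_1$ has exactly $\kappa$ zeros in $\D$.

By (A2), $\kappa$ is locally constant in the parameters. Hence, by Hurwitz's theorem,
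it suffices to prove the upper bound in $\Pi$. There $w_2$ has no zeros, by \eqref{wm}
and Proposition 3, and so $w_1(u\pm\pi\ii)\ne0$ for real $u$, by \eqref{jac}. Let $Q$ be
the monic real polynomial whose roots are the $\kappa$ zeros of $G_1$, and let $f$ be
as in \eqref{form}. If $P_2=0$, then $f$ has at most $d_1+\kappa$ zeros. Otherwise
$\rho=Qf/G_1$ has the same zeros as $f$. By Proposition 3 and \eqref{jump}, it satisfies
the hypotheses of Proposition 5 with $d=d_1+\kappa$ and $n=d_2$. So $f$ has at most
$d_1+d_2+1+\kappa=N-1+\kappa$ zeros. As before, it follows that the functions
\eqref{form} exhaust $U_N$.

The bound is attained for $N=1$. Suppose that $f\in U_{N-1}$ has $N-2+\kappa$ zeros.
For small real $\epsilon$, the function $f+\epsilon G_N$ has as many zeros close to
them. By Proposition 1, $G_N$ dominates $f$ at infinity, so for a suitable sign of
$\epsilon$ there is a further large positive zero. Induction completes the proof.
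$\Box$

\st{Proof of Corollary 1.} The residue of ${\bf A}^{-1}$ at $h_i$ is
${\rm adj}\,{\bf A}(h_i)/(\det{\bf A})'(h_i)$. It has rank one and trace one. Hence
$\beta=1$, $(\alpha_1,\alpha_2)=(0,1)$ and $(\mu_1,\mu_2)=(\lambda,2-\lambda)$, so (A1)
and (A2) hold. The solution analytic at $h_0$ vanishes there [5, Proposition 1], which
gives (A3). Since $\lambda_1\le\lambda_2$ and $\lambda_1+\lambda_2=2$, we have
$\lambda_2\ge1$. Thus $n_1=n_2=0$. $\Box$

\st{Proof of Theorem 2.} Part (i) is contained in Proposition 6.

For (iii), replace $\lambda_j$ by $\lambda_{j+K}$. This replaces $\beta$ by $\beta+K$
and $G_j$ by $G_{j+K}$, and the new parameters satisfy $({\rm C}_0)$. If $f\in U_N$,
then $(1-t)^Kf$ belongs to $U_{N+mK}$ by \eqref{UN}. In view of its order at $t=1$, it
is a combination of $G_{K+1},\dots,G_{N+mK}$. By Proposition 6 for the new parameters,
a nonzero $f$ has at most $N+(m-1)K-1$ zeros.

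For $m=2$, part (ii) follows from Theorem 1. Indeed, $\kappa=0$ means that either
$n_1=0$ and $n_2\le1$, which is $({\rm C}_0)$, or $n_1=r\ge1$ and $n_2=r+1$, which is
$({\rm C}_r)$. The other two cases follow from Theorem 3, proved in the Appendix. If
$\alpha_m\le\alpha_1+1$, then $\gamma_j=\alpha_j$ for $j\le m$, so the first
alternative in that theorem implies $({\rm C}_0)$. If $\beta<-1$, the first alternative
cannot occur, as is shown in the Appendix. $\Box$

\head{3. The applications}
We now prove Theorem 4. The Mellin transform identifies $\mathcal V_n$ directly, so
there is no need to derive the Picard--Fuchs system. Put
$$d=p+q,\quad e=\gcd(p,q),\quad p'=p/e,\quad d'=d/e,\quad m=d-e\ge2,\quad t=h/h_0.$$
Let $j_1<j_2<\dots$ be the positive integers not divisible by $d'$, and put
$\lambda_k=\frac12+j_k/d$. Let $\alpha_1\le\dots\le\alpha_m$ be the numbers
$$0;\qquad\tfrac12+\tfrac jp\quad(0<j<p,\ p'\nmid j);\qquad
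\tfrac12+\tfrac jq\quad(0<j<q).$$
Then $\lambda_{k+m}=\lambda_k+1$. Both $\lambda_1,\dots,\lambda_m$ and
$\alpha_2,\dots,\alpha_m$ are symmetric about $1$, so $\beta=1$. Assumption (A2) may
fail for these parameters, but Proposition 6 does not require it.

\st{Lemma 1.} {\it For these parameters, $\mathcal V_n=U_{N(n)}$, where
$N(n)=n+1-[\frac{n+1}{d'}]$.}

\st{Proof.} By Green's formula, $\mathcal V_n$ is spanned by the integrals $K_i$,
$0\le i\le n$, of $x^i\,dx\,dy$ over the interior of $\delta(h)$. Put
$\sigma=\zeta+\frac12$. Integrating first in $t$, then in $y$ and then in $x$, we obtain
$$\int_0^1K_i\,t^{\zeta-1}dt
=\frac1\zeta\iint\limits_{H<0,\ 0<x<1}\!\!x^i\Big(\frac H{h_0}\Big)^\zeta dx\,dy
=\frac{\sqrt\pi\,\Gamma(\zeta)}{|h_0|^\zeta\,\Gamma(\sigma+1)}\,
\frac{\Gamma(p\sigma+i+1)\Gamma(q\sigma+1)}{\Gamma(d\sigma+i+2)}.$$
Since $|h_0|=p^pq^q/d^d$, Gauss's multiplication formula turns this into a nonzero
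constant times
$$\prod_{j=1}^i(p\sigma+j)\cdot
\frac{\Gamma(\zeta)\prod_{j=1}^p\Gamma(\sigma+\frac jp)
\prod_{j=1}^{q-1}\Gamma(\sigma+\frac jq)}
{\prod_{j=i+2}^{i+1+d}\Gamma(\sigma+\frac jd)}.$$
Let $L=[\frac{i+1}{d'}]$ and $N=N(i)$. The factors $\Gamma(\sigma+j/p)$ with $p'\mid j$,
divided by the factors $\Gamma(\sigma+j/d)$ with $d'\mid j$, give
$1/\prod_{l=1}^L(\sigma+l/e)$. So the last expression equals
$$R(\sigma)\prod_{k=1}^m\frac{\Gamma(\zeta+\alpha_k)}{\Gamma(\zeta+\lambda_{N+k})},
\qquad R(\sigma)=\frac{\prod_{j=1}^i(p\sigma+j)}{\prod_{l=1}^L(\sigma+l/e)}.$$
As $Lp'\le i$, the function $R$ is a polynomial, of degree $i-L=N-1$. By (G1),
integration by parts and the uniqueness of the Mellin transform, $K_i$ is a nonzero
multiple of $R(\frac12-\theta)G_N$. Hence $K_i\in U_N$.

If $d'\nmid i+1$, then $\lambda_N=\frac12+(i+1)/d$ and $p(i+1)/d\notin\Z$. Thus
$R(\frac12-\lambda_N)\ne0$, and $K_i\notin U_{N-1}$ by \eqref{UN}. As $i\le n$ runs over
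such values, $N(i)$ runs over $1,\dots,N(n)$. The lemma follows. $\Box$

\st{Proof of Theorem 4.} Let $1\le k\le m$ and $j=j_k$, so that $k=j-[j/d']$. The numbers
$pj/d$ and $qj/d$ are not integers, and their sum is $j$. Hence the number of the
$\alpha_i$ which are less than $\lambda_k$ is
$$1+\Big(\Big[\frac{pj}d\Big]-\Big[\frac j{d'}\Big]\Big)+\Big[\frac{qj}d\Big]
=j-\Big[\frac j{d'}\Big]=k.$$
So $\alpha_k<\lambda_k<\lambda_{k+1}$, and $({\rm C}_0)$ holds. Lemma 1 and Proposition 6
give the dimension and the upper bound. Any $N(n)-1$ points of $\Sigma$ are zeros of some
nonzero element of $\mathcal V_n$, and by the upper bound these zeros are simple. $\Box$

\head{Appendix: The Chebyshev property on the real interval}
Here we prove Theorem 3. Let $\alpha^{(1)}=\alpha$, and obtain $\alpha^{(j+1)}$ from
$\alpha^{(j)}$ by adding $1$ to a smallest entry and reordering. That smallest entry is
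$\gamma_j$. For $1\le j\le n$ put
$$G_{j,n}=(\gamma_1-\theta)\cdots(\gamma_{j-1}-\theta)G_n
=G(\alpha^{(j)};\lambda_{n-m+1},\dots,\lambda_n).$$
The functions $G_{1,n},\dots,G_{n,n}$ form a basis of $U_n$. By (G1) and \eqref{cont},
\begin{gather}
G_{j,n}\sim\frac{(1-t)^{\beta+n-j}}{\Gamma(\beta+n-j+1)}\qquad(t\to1^-),\label{at1}\\
G_{j,n}=(\lambda_{n+1}-\gamma_j)\,G_{j,n+1}+G_{j+1,n+1}.\label{rec}
\end{gather}

\st{Proof of necessity.} Let $r$ be the number of integers $l\ge1$ with $\beta+l<0$, and
let $r_j$ be the number of indices $l>j$ with $\lambda_l<\gamma_j$. Put $d=n-j$. By
\eqref{at1}, the sign of $G_{j,n}$ just to the left of $1$ is $(-1)^{\max(r-d,0)}$. By
(G2) and (A2), its sign near $0$ is that of
$\prod_{l=n+1}^{n+m}\Gamma(\lambda_l-\gamma_j)$, which is $(-1)^{\max(r_j-d,0)}$.

Suppose that $r_j\ne r$ for some $j$, and take $d=\max(r,r_j)-1$. Then $G_{j,j+d}$ changes
sign in $(0,1)$. Each of the functions $G_{j,j+d},G_{j-1,j-1+d},\dots,G_{1,1+d}$ has a zero
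of order $d$ at $t=1$, and by (G2) each dominates the preceding one as $t\to0$. Add them
successively, with sufficiently small coefficients of suitable signs. Every step keeps the
old sign changes and creates a new one near $0$. We obtain a nonzero function in $U_{j+d}$
with at least $j+d$ zeros in $(0,1]$.

So if all the $U_N$ are Chebyshev in $(0,1]$, then $r_j=r$ for every $j$. For $r=0$ this
means that $\gamma_j<\lambda_{j+1}$. For $r\ge1$ it means that
$\lambda_{j+r}<\gamma_j<\lambda_{j+r+1}$. In the latter case
$\gamma_m<\lambda_{r+1}+1<\gamma_1+1$, so $\gamma_j=\alpha_j$ for $j\le m$, and
$({\rm C}_r)$ holds. $\Box$

\st{Proof of sufficiency.} In view of Proposition 6, we need only treat the case where
$\gamma_j<\lambda_{j+1}$ for all $j$. There is $j_0$ such that
$\alpha^{(j)}=(\gamma_j,\dots,\gamma_{j+m-1})$ for $j\ge j_0$. Summing the corresponding
$m$ inequalities gives $\sum_{i=1}^m\alpha_i+j-1<\sum_{i=1}^m\lambda_i+j$, that is,
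$\beta>-1$.

Fix $N$, and choose $n\ge N$ so large that $\lambda_{n-N+2}$ exceeds all the entries of all
$\alpha^{(j)}$ with $j<j_0$. Let $k\le N$ and $j+k-1\le n$. The functions
$G_{j,n},\dots,G_{j+k-1,n}$ span $\{R(\theta)G_{j,n}:\deg R<k\}$. This is the space $U_k$
for the parameters $\alpha^{(j)}$ and $(\lambda_{l+n-k})_l$. These parameters satisfy
$({\rm C}_0)$. For $j<j_0$ this follows from the choice of $n$, and for $j\ge j_0$ from
$$\alpha^{(j)}_i=\gamma_{j+i-1}<\lambda_{j+i}\le\lambda_{i+1+n-k}.$$
By Proposition 6, the Wronskian of $G_{j,n},\dots,G_{j+k-1,n}$ has no zeros in $(0,1)$. By
\eqref{at1} it is positive.

We now use Fekete's lemma [7, Chapter 2]: if, in an $N\times n$ matrix, all the minors
formed by the first $k$ rows and $k$ consecutive columns are positive for $k=1,\dots,N$,
then all the minors of order $N$ are positive. It shows that any $N$ of the functions
$G_{1,n},\dots,G_{n,n}$, taken in this order, have a positive Wronskian in $(0,1)$.

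By \eqref{rec}, the column $(G_{j,N})_{j\le N}$ is obtained from $(G_{j,n})_{j\le n}$ by
applying a product of bidiagonal matrices whose two diagonals are positive. This product has
rank $N$ and nonnegative minors. By the Cauchy--Binet formula, the Wronskian of
$G_{1,N},\dots,G_{N,N}$ is positive in $(0,1)$.

Thus, for every $N$, the Wronskian of the functions $(1-t)^{-\beta}G_j$, $j\le N$, has no
zeros in $(0,1)$. It is also nonzero at $t=1$, where these functions vanish to the orders
$0,\dots,N-1$. By the Wronskian criterion [6, Lemma 2.3], all the $U_N$ are Chebyshev in
$(0,1]$. $\Box$

\vspace{4ex}\noindent
{\bf References}

\small
\newcounter{num}
\begin{list}{[\arabic{num}]}{\usecounter{num}\setlength{\itemsep}{1mm}\setlength{\parsep}{0mm}}
\item F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$,
{\em Invent. Math.} {\bf 95} (1989), 325--354.
\item G. Binyamini, G. Dor, A uniform version of the Petrov--Khovanskii theorem,
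arXiv:1108.1846.
\item A. Dyachenko, D. Karp, Ratios of the Gauss hypergeometric functions with parameters
shifted by integers: part I, arXiv:2103.13312.
\item U. Fidalgo Prieto, G. L\'opez Lagomasino, Nikishin systems are perfect. Case of
unbounded and touching supports, arXiv:1009.1922.
\item L. Gavrilov, I.D. Iliev, Two dimensional Fuchsian systems and the Chebyshev property,
{\em J. Differential Equations} {\bf 191} (2003), 105--120; arXiv:math/0111236.
\item M. Grau, F. Ma\~nosas, J. Villadelprat, A Chebyshev criterion for Abelian integrals,
{\em Trans. Amer. Math. Soc.} {\bf 363} (2011), 109--129.
\item S. Karlin, {\em Total Positivity}, vol. I, Stanford University Press (1968).
\item D. Karp, E. Prilepkina, Hypergeometric differential equation and new identities for
the coefficients of N{\o}rlund and B\"uhring, {\em SIGMA} {\bf 12} (2016), 052.
\item H. Lima, A. Loureiro, Multiple orthogonal polynomials with respect to Gauss'
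hypergeometric function, arXiv:2012.13913.
\item E.M. Nikishin, On simultaneous Pad\'e approximants, {\em Math. USSR Sb.} {\bf 41}
(1982), 409--425.
\item N.E. N{\o}rlund, Hypergeometric functions, {\em Acta Math.} {\bf 94} (1955), 289--349.
\item G.S. Petrov, The Chebyshev property of elliptic integrals, {\em Funct. Anal. Appl.}
{\bf 22} (1988), no. 1.
\item H.-J. Runckel, On the zeros of the hypergeometric function, {\em Math. Ann.}
{\bf 191} (1971), 53--58.
\item J. Wang, D. Xiao, On the number of limit cycles in small perturbations of a class of
hyper-elliptic Hamiltonian systems with one nilpotent saddle, {\em J. Differential
Equations} {\bf 250} (2011), 2227--2243.
\item T. Wolfs, Applications of multiple orthogonal polynomials with hypergeometric moment
generating functions, arXiv:2401.08312.
\end{list}
\end{document}
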